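# Toric structure of Spohn varieties and the Portakal–Sturmfels conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Portakal and Sturmfels showed that the Spohn variety of a generic game is irreducible, and rational unless the format is 2×2. We show that its ideal is always prime, with a normal, Cohen–Macaulay and Koszul quotient. Outside the formats d×2, 3×3, 3×4 and 2×2×2, the variety is toric and, up to projective equivalence, independent of the game. We then prove the Portakal–Sturmfels conjecture on Bayesian networks. For every directed acyclic or undirected graph with an edge, and every format, we determine the number of irreducible components of the generic Spohn conditional independence variety.

## 1. Introduction

### Setting

Fix $n\ge2$ and a format $d=(d_1,\dots,d_n)$ with all $d_i\ge 2$. Put
$$\Omega=\prod_i[d_i],\qquad N=|\Omega|,\qquad r=\sum_i(d_i-1),\qquad \Omega_{ik}=\{j\in\Omega: j_i=k\}.$$
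A *game* is a point $X=(X^{(1)},\dots,X^{(n)})$ of $\mathbb G=(\mathbb C^\Omega)^n$. "Generic" means "in a dense Zariski open set", so our statements also hold for generic real games. Define the linear forms
$$p_+=\sum_{j\in\Omega}p_j,\qquad m_{ik}=\sum_{j\in\Omega_{ik}}p_j,\qquad y_{ik}=\sum_{j\in\Omega_{ik}}X^{(i)}_jp_j .$$
Let $I_X\subset\mathbb C[p]$ be generated by the $2\times2$ minors of the $n$ *Spohn matrices*
$$\begin{pmatrix}m_{i1}&\cdots&m_{id_i}\\ y_{i1}&\cdots&y_{id_i}\end{pmatrix}.$$
Put $A_X=\mathbb C[p]/I_X$. The *Spohn variety* is $V_X=V(I_X)\subset\mathbb P^{N-1}$. Its points in the open probability simplex $\Delta$ are the totally mixed dependency equilibria.

A *model* is an irreducible closed subvariety $M\subseteq\mathbb P^{N-1}$ that meets $\Delta$. Put
$$M^*=M\setminus\Big\{p_+\prod_j p_j=0\Big\},\qquad V_{X,M}=\overline{V_X\cap M^*}.$$

A *graph* $G$ on $[n]$ is either undirected, or directed and acyclic (a Bayesian network). Its model $M_G$ is the Zariski closure of the set of tensors
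$$p_j=\prod_{C\text{ clique}}\theta^C_{j_C},\qquad\text{respectively}\qquad p_j=\prod_i\theta_i(j_i\mid j_{\mathrm{pa}(i)})\ \text{ with }\sum_k\theta_i(k\mid\cdot)=1 .$$
The *Spohn CI variety* is $V_{X,G}=V_{X,M_G}$. Its points in $\Delta$ are the *totally mixed CI equilibria*.

For a Bayesian network, $M_G$ is the variety of the prime ideal $\ker\Phi$ of [GSS, Theorem 8], as used in [PS, Section 6]. The conditional independence quadrics may have further components. Some marginal vanishes on each of these, so they miss $\Delta$, and we do not count them as part of the model.

### Previously known results

- Portakal and Sturmfels [PS, Theorems 6 and 8] proved that the generic $V_X$ is irreducible of codimension $r$ and degree $N$, and rational unless $d=(2,2)$.
- They conjectured [PS, Conjecture 24] that for a Bayesian network on binary variables, the generic $V_{X,G}$ has codimension $n$ in $M_G$, and is positive-dimensional and irreducible if $G$ has an edge. They verified this for $n\le3$.
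- Portakal and Sendra-Arranz proved the one-edge case [PSA1]. They also proved the dimension statement for binary undirected models [PSA2].
- Bouyer, Portakal and Sendra-Arranz [BPS] treated undirected graphs in all formats. They showed that the generic $V_{X,G}$ is empty or of codimension $r$, and that the totally mixed CI equilibria form a manifold. For disjoint unions of cliques they obtained a nonemptiness criterion, the degree, and an irreducibility theorem.

Real points, boundary equilibria and $2\times2$ games are studied in [PW, EJNP, KNP].

### New results

Put $R=2r+n+1$. Since $\sum_km_{ik}=p_+$ for each $i$, the entries of the Spohn matrices span a space of dimension at most $R$. We say that $X$ has *full rank* if this dimension equals $R$. Consider the monomial algebra
$$B=\mathbb C[\,s,\ sx_i,\ sa_{ik},\ sx_ia_{ik}\ :\ i\in[n],\ 2\le k\le d_i\,],$$
graded by the degree in $s$.

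**Theorem A.**

1. For every game of full rank, a linear change of coordinates gives $A_X\cong B[z_1,\dots,z_{N-R}]$. Thus $V_X$ is a projectively normal toric variety which, up to projective equivalence, depends only on the format. Moreover $V_X\setminus\{p_+=0\}\cong\mathbb A^{N-1-r}$ and $\operatorname{Cl}(V_X)\cong\mathbb Z^{2^n}$.
2. A generic game has full rank if and only if its format is not, up to order, $d_1\times2$, $3\times3$, $3\times4$ or $2\times2\times2$.
3. In every format, for generic $X$, the ring $A_X$ is a normal, Cohen–Macaulay, Koszul domain with Hilbert series $\prod_i(1+(d_i-1)t)\big/(1-t)^{N-r}$.

Part 3 implies the irreducibility, codimension and degree statements of [PS]. Parts 1 and 2 strengthen "rational" to "toric", with an explicit rank condition in place of genericity.

**Theorem B.** Suppose all $d_i=2$. Let $M$ be any model with $\dim M\ge n$, and let $X$ be generic. Then $V_{X,M}$ is nonempty of pure codimension $n$ in $M$. It is irreducible if $\dim M>n$. In particular, Conjecture 24 of [PS] holds for all $n$.

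**Theorem C.** Let $G$ be any graph, in any format, and put $D=\dim M_G$.

1. The following are equivalent:
   - $V_{X,G}\neq\emptyset$ for generic $X$;
   - all games in some nonempty Euclidean open set of real games have a totally mixed CI equilibrium;
   - $2(d_i-1)\le D$ for every isolated vertex $i$.

   In this case the generic $V_{X,G}$ has pure dimension $D-r$. For generic real $X$, the set of totally mixed CI equilibria is empty or a smooth manifold of that dimension.
2. If $G$ has an edge and $2(d_i-1)<D$ for every isolated vertex $i$, then the generic $V_{X,G}$ is irreducible.
3. If $2(d_i-1)=D$ for an isolated vertex $i$, then the generic $V_{X,G}$ is a disjoint union of $\deg M_{G-i}$ linear spaces. It is irreducible exactly when $G-i$ is complete.

For the edgeless graph, $V_{X,G}$ is the finite set of Nash points, counted in [MM].

The dimension and manifold statements in Theorem C were known for undirected graphs. To my knowledge, the exact nonemptiness criterion and irreducibility are new for general undirected graphs, and all parts are new for general Bayesian networks.

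Part 3 shows that irreducibility can fail in positive dimension, even for a disjoint union of cliques. Take the format $5\times2\times2\times2$ and the single edge $\{3,4\}$. Then $M_G=\mathbb P^4\times\mathbb P^1\times\mathbb P^3$, and $V_{X,G}$ consists of four disjoint lines.

We do not compute $\deg V_{X,G}$ in general. Theorem A(2) is sharp for the rank condition, but we make no claim about toricity in the excluded formats.

### Two standard tools

**General fibres.** Let $Z\to L$ be a morphism of complex varieties, with $L$ irreducible and $Z$ possibly reducible. The general fibre has dimension at most $\dim Z-\dim L$. It is smooth if $Z$ is smooth.

**Rado's theorem** [Ra]. Let $W_1,\dots,W_c$ be subspaces of a finite-dimensional vector space. There are linearly independent vectors $w_a\in W_a$ if and only if $\dim\sum_{a\in S}W_a\ge|S|$ for all $S\subseteq[c]$.

## 2. The toric structure

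Let $P$ be the polynomial ring in the $R$ variables $s,w_i,u_{ik},v_{ik}$, where $i\in[n]$ and $2\le k\le d_i$. Let $J\subset P$ be generated by the $2\times2$ minors of the matrices
$$\begin{pmatrix}s&u_{i2}&\cdots&u_{id_i}\\ w_i&v_{i2}&\cdots&v_{id_i}\end{pmatrix},\qquad i\in[n].\tag{1}$$
These matrices share only the entry $s$. Put $T_d=\operatorname{Spec}P/J\subseteq\mathbb C^R$. In the next lemma we also allow $d_i=1$.

**Lemma 1.** We have $P/J\cong B$. This ring is a normal, Cohen–Macaulay, Koszul domain with Hilbert series $\prod_i(1+(d_i-1)t)/(1-t)^{R-r}$.

*Proof.* Choose a lexicographic order in which all bottom-row variables exceed all top-row variables, and $w_i>v_{i2}>\dots>v_{id_i}$ for each $i$. The leading monomials of the minors of the $i$th matrix are $w_iu_{il}$ and $v_{ik}u_{il}$ with $k<l$. It is classical that the minors of a single generic matrix form a Gröbner basis for such an order.

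No leading monomial involves $s$, so leading monomials from different matrices are coprime. By Buchberger's criterion, all the minors together form a Gröbner basis of $J$. Hence $s$ is a nonzerodivisor modulo $\operatorname{in}(J)$, and therefore modulo $J$.

After inverting $s$, the equations say exactly that $v_{ik}=w_iu_{ik}/s$. So $P/J$ embeds in $\mathbb C[s^{\pm1},w,u]$. With $x_i=w_i/s$ and $a_{ik}=u_{ik}/s$, its image is $B$.

Thus $J$ is a homogeneous toric ideal with a squarefree initial ideal, and $B$ is normal [St, Proposition 13.15]. A normal affine semigroup ring is Cohen–Macaulay [Ho]. A ring defined by a quadratic Gröbner basis is Koszul.

Finally, $P/\operatorname{in}(J)=\mathbb C[s]\otimes Q_1\otimes\dots\otimes Q_n$, where $Q_i[s]$ has the Hilbert series $(1+(d_i-1)t)/(1-t)^{d_i+1}$ of the Segre variety $\mathbb P^1\times\mathbb P^{d_i-1}$. The formula follows because $1+\sum_i d_i=R-r$. ∎

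Define a linear map $\lambda_X:\mathbb C^\Omega\to\mathbb C^R$ by
$$s=p_+,\qquad w_i=\sum_{k=1}^{d_i}y_{ik},\qquad u_{ik}=m_{ik},\qquad v_{ik}=y_{ik}\quad(k\ge2).$$
Adding all other columns of a Spohn matrix to its first column gives the pullback of (1). Hence, as schemes,
$$C_X:=\operatorname{Spec}A_X=\lambda_X^{-1}(T_d).\tag{2}$$

### Proof of Theorem A(1)

Full rank means that the $R$ components of $\lambda_X$ are linearly independent. Complete them to a coordinate system by linear forms $z_1,\dots,z_{N-R}$. Then (2) and Lemma 1 give $A_X\cong B[z]$. The chart $s=1$ of $V_X$ is the affine space with coordinates $w_i,u_{ik},z_l$.

On $s=0$, a matrix (1) of rank at most one has zero first row or zero first column. These alternatives give two irreducible components for each $i$, and different $i$ involve disjoint sets of variables. So $V_X\cap\{s=0\}$ is a union of $2^n$ prime divisors. Their complement is an affine space, which has trivial class group and only constant units. Therefore these divisors freely generate $\operatorname{Cl}(V_X)$. ∎

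### Proof of Theorem A(2)

Full rank requires $N\ge R$. Assume conversely that $N\ge R$. Full rank is an open condition, so it suffices to find one such game.

Identify linear forms with functions on $\Omega$. The $m_{ik}$ span the space $F$ of additive functions $j\mapsto\sum_i\alpha_i(j_i)$, which has dimension $r+1$. The $r+n$ forms $y_{ik}$ can be chosen independently of each other, with $y_{ik}$ arbitrary in the space $W_{ik}$ of functions supported on $\Omega_{ik}$. We need them to be linearly independent modulo $F$. We check Rado's condition in $\mathbb C^\Omega/F$.

Let $S$ be a set of pairs $(i,k)$. Put $E_i=\{k:(i,k)\notin S\}$, $e_i=|E_i|$ and $E=\prod_iE_i$. Then
$$\mathbb C^\Omega\Big/\Big(F+\sum_{(i,k)\in S}W_{ik}\Big)\cong\mathbb C^E/F|_E .$$
If $E=\emptyset$, Rado's inequality reads $N-r-1\ge|S|$. It holds because $|S|\le r+n$ and $N\ge R$.

If $E\ne\emptyset$, the displayed space has dimension $\prod_i e_i-1-\sum_i(e_i-1)$, and $|S|=\sum_i(d_i-e_i)$. Rado's inequality becomes $h(e)\le h(d)$, where
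$$h(e)=\prod_ie_i-1-2\sum_i(e_i-1).$$
The function $h$ is affine in each variable, so it suffices to check the corners $e_i\in\{1,d_i\}$. We have $h(1,\dots,1)=0$, while $h(d)=N-R+n>0$. At any other corner $\prod_ie_i\ge2$. Raising a coordinate $e_l=1$ to $d_l$ then changes $h$ by $(d_l-1)(\prod_ie_i-2)\ge0$. Repeating this gives $h(e)\le h(d)$.

It remains to list the formats with $N<R$. For $n=2$ we have $N-R=(d_1-2)(d_2-2)-3$, which gives $d_1\times2$, $3\times3$ and $3\times4$. For $n\ge3$, the binary format has $N-R=2^n-3n-1$. This is $-2$ for $n=3$ and positive for $n\ge4$. Raising $d_i$ by one increases $N-R$ by $N/d_i-2\ge2$. So the only further exception is $2\times2\times2$. ∎

### Proof of Theorem A(3)

**Step 1: dimension.** Let $E=\prod_i E_i$ with $\emptyset\ne E_i\subseteq[d_i]$, and put $e_i=|E_i|$. Let $U_E$ be the set of tensors whose restriction to $\Omega_{ik}$ is nonzero exactly when $k\in E_i$. It is open in $\mathbb C^E$, and the sets $U_E$ partition $\mathbb C^\Omega\setminus\{0\}$. On $\mathbb C^E$, the Spohn equations are those of the subgame $X|_E$.

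The map $\Lambda_E(X,p)=\lambda_{X|_E}(p)$ is a submersion on $\mathbb G\times U_E$. Indeed, varying $p$ moves $(s,u)$ arbitrarily. Varying $X$ fixes $(s,u)$ and moves $(w,v)$ arbitrarily, because the slices of $p$ in $E$ are nonzero. Since $T_e$ has codimension $\sum_i(e_i-1)$, for generic $X$ we get
$$\dim(C_X\cap U_E)\le g(e):=\prod_ie_i-\sum_i(e_i-1).\tag{3}$$
Lowering $e_i$ by one lowers $g$ by $\prod_{l\ne i}e_l-1\ge0$. Hence $\dim C_X\le g(d)=N-r$.

**Step 2: the ring.** By (2), $A_X$ is the quotient of $B\otimes\mathbb C[p]$ by the $R$ linear forms defining the graph of $\lambda_X$. The ring $B\otimes\mathbb C[p]$ is Cohen–Macaulay of dimension $R+N-r$. By Step 1, these forms are a regular sequence. So $A_X$ is Cohen–Macaulay of dimension $N-r$, with the stated Hilbert series. It is Koszul, since a quotient of a Koszul algebra by a regular linear form is Koszul [BF].

It remains to show that the singular locus of the scheme $C_X$ has codimension at least two. Then $A_X$ is normal by Serre's criterion, and it is a domain because the cone $C_X$ is connected.

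**Step 3: formats other than $d_1\times2$.** The preimage under $\Lambda_\Omega$ of the smooth locus of $T_d$ is smooth. The preimage of $\operatorname{Sing}T_d$ has codimension at least $r+2$, because $T_d$ is normal. Passing to general fibres over $\mathbb G$ gives, in every format,
$$\dim(\operatorname{Sing}C_X\cap U_\Omega)\le N-r-2.$$
The origin also has codimension $N-r\ge2$ in $C_X$.

If $E\ne\Omega$, then $g(e)\le g(d)-(N/d_i-1)$ for some $i$. Unless the format is $d_1\times2$ up to order, $N/d_i\ge3$ for all $i$, and (3) finishes the proof.

**Step 4: the format $d_1\times2$.** We first show that $C_X$ is smooth at each unit tensor $\mathbf 1_j$ (compare the local analysis at pure strategies in [PW]). This tensor lies on $C_X$. The minor of the $i$th Spohn matrix on the columns $j_i$ and $k\ne j_i$ has differential $\pm(y_{ik}-X^{(i)}_jm_{ik})$ there.

Let $j'$ be obtained from $j$ by replacing $j_i$ with $k$. The variable $p_{j'}$ occurs in this differential with coefficient $\pm(X^{(i)}_{j'}-X^{(i)}_j)\neq0$. It occurs in none of the other $r-1$ such differentials. So the $r$ differentials are independent, and $C_X$ is smooth at $\mathbf 1_j$.

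Now we use induction on $d_1$, noting that $\dim C_X=d_1$. Let $d_1=2$. A nonzero point of $C_X\setminus U_\Omega$ is supported in one row or one column. On column $l$, the first Spohn determinant is $(X^{(1)}_{2l}-X^{(1)}_{1l})p_{1l}p_{2l}$, and rows are analogous. So the point is a multiple of a unit tensor, and it is smooth.

Let $d_1\ge3$. We have $g(e_1,1)=1$ and $g(e_1,2)=e_1$, so only the strata of format $(d_1-1)\times2$ remain to be treated. Each meets $C_X$ inside the cone $C_{X|_E}$, which is irreducible of dimension $d_1-1$ by induction. This cone contains a unit tensor, at which $C_X$ is smooth. Hence it meets $\operatorname{Sing}C_X$ in dimension at most $d_1-2$. ∎

## 3. A Bertini theorem for several linear systems

We claim no novelty for the next proposition. For criteria like (a), see [KK]. For Laurent polynomials, (b) is due to Khovanskii [Kh]. The fibre-square method is classical and is also used in [Zh].

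**Proposition 2.** Let $Y$ be an irreducible complex variety. Let $L_1,\dots,L_c$ be finite-dimensional spaces of regular functions on $Y$, each containing $1$. For $S\subseteq[c]$, let $\tau(S)$ be the transcendence degree of the field generated by the $L_a$ with $a\in S$. For generic $f\in L=\prod_aL_a$, put $Z_f=\{f_1=\dots=f_c=0\}$.

(a) $Z_f\ne\emptyset$ if and only if $\tau(S)\ge|S|$ for all $S$.

(b) If $\tau(S)>|S|$ for all nonempty $S$, then $Z_f$ is irreducible.

*Proof.* Since $1\in L_a$, the set $\mathcal Z=\{(y,f):f(y)=0\}$ is a subbundle of $Y\times L$ of corank $c$. In particular it is irreducible. For a proper closed subset $Y'\subset Y$, the generic $Z_f$ meets $Y'$ in dimension at most $\dim Y'-c$. Every component of $Z_f$ has dimension at least $\dim Y-c$, so none lies in $Y'$.

We may therefore shrink $Y$. Assume that $Y$ is smooth and that each evaluation map $\phi_S:Y\to\prod_{a\in S}L_a^*$ has differential of constant rank $\tau(S)$.

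(a) The projection $\mathcal Z\to L$ is dominant if and only if it is a submersion at some point $(y,f)$. This means that $d_yf_1,\dots,d_yf_c$ are independent. Since constants can be subtracted, $d_yf_a$ ranges over all of $d_yL_a$. Also $\dim\sum_{a\in S}d_yL_a=\tau(S)$. Now apply Rado's theorem.

(b) Put $\delta=\dim Y-c$. Let $P_S\subseteq Y\times Y$ be the set of pairs $(y,y')$ such that $\phi_{\{a\}}(y)=\phi_{\{a\}}(y')$ exactly for $a\in S$. Then $\dim P_S\le2\dim Y-\tau(S)$.

Because $1\in L_a$, two evaluation functionals on $L_a$ are either equal or linearly independent. So over $P_S$, the space $\mathcal Z\times_L\mathcal Z$ is a vector bundle of rank $\dim L-2c+|S|$. This piece has dimension at most
$$\dim L+2\delta-(\tau(S)-|S|).$$
The piece over the open set $P_\emptyset$ is irreducible. By hypothesis, all other pieces have dimension less than $\dim L+2\delta$.

By (a), $\mathcal Z\to L$ is dominant. Its generic fibre $Z$ is a variety of dimension $\delta$ over $K=\mathbb C(L)$. Every component of $Z\times_KZ$ has dimension $2\delta$, so its closure in $\mathcal Z\times_L\mathcal Z$ has dimension $\dim L+2\delta$. Hence $Z\times_KZ$ is irreducible.

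It follows that $\operatorname{Gal}(\bar K/K)$ acts transitively on the ordered pairs of components of $Z_{\bar K}$. It preserves the set of diagonal pairs, so there is only one component. Thus $Z$ is geometrically irreducible, and the general fibre $Z_f$ is irreducible [EGA, 9.7.7]. ∎

## 4. Intersections with models

For a model $M$, let $M^\circ\subseteq M^*$ be the dense open set on which all $m_{ik}\ne0$. We normalize $p_+=1$.

**Lemma 3.**

(a) For generic $X$, the scheme $V_X\cap M^*$ is empty or of pure dimension $\dim M-r$. It is smooth wherever $M$ is smooth, and $V_X\cap M^\circ$ is dense in it.

(b) Suppose that $M\cap\Delta$ is Zariski dense in $M$. Then the generic $V_{X,M}$ is nonempty if and only if $V_X\cap M\cap\Delta\ne\emptyset$ for all $X$ in some nonempty Euclidean open set of real games.

*Proof.* (a) At a point of $M^*$, for each $i$ there is a $k_i$ with $m_{ik_i}\ne0$. Near that point, $V_X$ is cut out by the $r$ equations
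$$m_{ik_i}y_{ik}-m_{ik}y_{ik_i}=0\qquad(k\ne k_i).$$
So all components of $V_X\cap M^*$ have dimension at least $\dim M-r$.

For fixed $p\in M^*$ these are independent linear conditions on $X$, since the values $y_{ik}(p)$ can be prescribed arbitrarily. Thus the incidence scheme $\mathcal W\subseteq M^*\times\mathbb G$ is a subbundle of corank $r$. Now take general fibres over $\mathbb G$ of $\mathcal W$, of its restriction to the smooth locus of $M^*$, and of its restriction to $M^*\setminus M^\circ$. The last fibre has dimension less than $\dim M-r$, so it contains no component.

(b) Here $M$ and $\mathcal W$ are defined over $\mathbb R$, and the real points of $\mathcal W$ lying over $\Delta$ are Zariski dense in $\mathcal W$. If $\mathcal W\to\mathbb G$ is dominant, it is therefore a submersion at one such smooth point. The implicit function theorem gives the required open set. Conversely, a nonempty open set of real games is Zariski dense in $\mathbb G$. ∎

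Let $H_{ik}$ be the space of functions on $M^\circ$ spanned by the conditional probabilities $p_j/m_{ik}$ for $j\in\Omega_{ik}$. It contains $1$. As $X$ varies, the functions $y_{ik}/m_{ik}$ range independently over the spaces $H_{ik}$. On $M^\circ$, the Spohn equations say that $y_{ik}/m_{ik}$ does not depend on $k$.

**Lemma 4.** For two distinct players $i$ and $l$, the spaces $H_{ik}$ ($k\in[d_i]$) and $H_{lk}$ ($k\in[d_l]$) together generate the field $\mathbb C(M)$.

*Proof.* Given $j,j'\in\Omega$, choose $b\in\Omega$ with $b_i=j_i$ and $b_l=j'_l$. Then $p_j/p_{j'}=(p_j/p_b)(p_b/p_{j'})$. The first factor is a ratio of elements of $H_{ij_i}$, and the second is a ratio of elements of $H_{lj'_l}$. ∎

### Proof of Theorem B

Apply Proposition 2 with $Y=M^\circ$ and $L_i=H_{i1}+H_{i2}$. The Spohn equations are
$$f_i:=y_{i1}/m_{i1}-y_{i2}/m_{i2}=0,$$
and $X\mapsto(f_i)$ is a linear surjection onto $\prod_iL_i$.

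The space $L_i$ and the single function $m_{i1}=1-m_{i2}$ generate $\mathbb C(M)$. So $\tau(\{i\})\ge\dim M-1$. By Lemma 4, $\tau(S)=\dim M$ when $|S|\ge2$.

Since $\dim M\ge n\ge2$, we get $\tau(S)\ge|S|$ for all $S$. If $\dim M>n$, the inequality is strict for all nonempty $S$. Proposition 2 and Lemma 3(a) give the claims about $V_{X,M}$.

The model of a binary Bayesian network has dimension $\sum_i2^{|\mathrm{pa}(i)|}$. This is at least $n$, and it exceeds $n$ if there is an edge. The conjecture follows. ∎

### Arbitrary formats

Let $\Sigma$ be the Segre variety of rank one tensors, so $\dim\Sigma=r$. Let $\mathcal A$ be the set of all pairs $(i,k)$ with $k\in[d_i]$. For $S\subseteq\mathcal A$, let $\rho_M(S)$ be the dimension of the image of $M^\circ$ under the map that records the conditional distributions $p(\,\cdot\mid j_i=k)$ for $(i,k)\in S$. Equivalently, $\rho_M(S)$ is the transcendence degree of the field generated by the corresponding $H_{ik}$. If $M'\subseteq M$ are models, then $\rho_{M'}\le\rho_M$.

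For models containing $\Sigma$, the problem reduces to one player at a time.

**Proposition 5.** Let $M\supseteq\Sigma$ be a model and let $X$ be generic.

(a) $V_{X,M}\neq\emptyset$ if and only if $\rho_M(\{i\}\times Q)\ge|Q|-1$ for all $i$ and all nonempty $Q\subseteq[d_i]$.

(b) If $M\ne\Sigma$ and all these inequalities are strict, then $V_{X,M}$ is irreducible.

*Proof.* As in the Konstanz matrix of [PS], we introduce the expected payoffs $x_1,\dots,x_n$ as new variables. Put $Y=M^\circ\times\mathbb C^n$ and $L_{ik}=H_{ik}\oplus\mathbb Cx_i$. For nonzero scalars $\gamma_{ik}$, the common zero set of the functions
$$f_{ik}=\gamma_{ik}\,(y_{ik}/m_{ik}-x_i),\qquad(i,k)\in\mathcal A,$$
projects isomorphically onto $V_X\cap M^\circ$. The map $(\gamma,X)\mapsto f\in\prod L_{ik}$ is dominant. So the conclusions of Proposition 2 apply to generic $X$.

For nonempty $S\subseteq\mathcal A$, put $S_i=\{k:(i,k)\in S\}$ and $I=\{i:S_i\ne\emptyset\}$. Then $\tau(S)=\rho_M(S)+|I|$, so
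$$\tau(S)-|S|=\rho_M(S)-\sum_{i\in I}(|S_i|-1).\tag{4}$$
For $|I|=1$, the conditions of Proposition 2 are exactly the stated inequalities.

Let $|I|\ge2$. For a rank one tensor, a conditional distribution given $j_i=k$ determines all factors except the $i$th. Conditional distributions for two different players therefore determine the tensor. Hence $\rho_M(S)\ge\rho_\Sigma(S)=r$.

If $S\ne\mathcal A$, the sum in (4) is at most $r-1$, because all $d_i\ge2$. So (4) is positive. If $S=\mathcal A$, then (4) equals $\dim M-r$ by Lemma 4. This is nonnegative, and it is positive if $M\ne\Sigma$. Proposition 2 and Lemma 3(a) finish the proof. ∎

## 5. Proof of Theorem C

We use four standard properties of graphical models. The first two are immediate from the parametrizations.

**(G1)** $M_G\supseteq\Sigma$. If $i$ and $l$ are adjacent, then $M_G$ contains every distribution of the form $q_{j_ij_l}\prod_{b\ne i,l}\pi^{(b)}_{j_b}$. In particular, $M_G\ne\Sigma$ if $G$ has an edge.

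**(G2)** If $i$ is isolated, then $M_G$ is the Segre product $\mathbb P^{d_i-1}\times M_{G-i}$.

**(G3)** $M_G\cap\Delta$ is Zariski dense in $M_G$ and consists of smooth points. Density holds because positive parameters are Zariski dense. In the undirected case, the points of $M_G$ with nonzero coordinates form a torus. In the directed case, taking conditional probabilities inverts the parametrization on a Zariski open subset of $M_G$ containing $M_G\cap\Delta$.

**(G4)** In the undirected case, $D=\sum_C\prod_{i\in C}(d_i-1)$, summed over all nonempty cliques [HS, Corollary 2.7]. In the directed case, $D=\sum_i(d_i-1)\prod_{l\in\mathrm{pa}(i)}d_l$. In both cases $D=N-1$ exactly when $G$ is complete.

**Parts 1 and 2.** Let $\emptyset\ne Q\subseteq[d_i]$. Suppose that $i$ has a neighbour $l$. By (G1), the conditional distributions of $j_l$ given $j_i=k$, for $k\in Q$, can be chosen independently. Hence
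$$\rho_{M_G}(\{i\}\times Q)\ge|Q|(d_l-1)>|Q|-1 .$$
Suppose instead that $i$ is isolated. By (G2), each conditional distribution given $j_i=k$ equals the factor in $M_{G-i}$. Hence
$$\rho_{M_G}(\{i\}\times Q)=D-(d_i-1).$$
This is at least $|Q|-1$ for all $Q$ exactly when $2(d_i-1)\le D$, and the same holds with strict inequalities. Proposition 5 now gives the nonemptiness criterion and part 2. The statements about dimension and real games follow from Lemma 3 and (G3).

**Part 3.** We may assume $i=1$. Put $M'=M_{G-1}$, so that $\dim M'=d_1-1$. Write points of $M_G^\circ$ as $p_{ab}=\pi_aq_b$, where $a\in[d_1]$, $b=(b_2,\dots,b_n)$ and $q\in(M')^\circ$. The equations of player 1 are
$$\sum_b\big(X^{(1)}_{ab}-X^{(1)}_{1b}\big)q_b=0,\qquad a=2,\dots,d_1 .$$
These are $\dim M'$ generic hyperplanes. They meet $M'$ in $\deg M'$ distinct points, all lying in $(M')^\circ$. These points depend only on $X^{(1)}$.

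Fix one such point $q$. For $l\ne1$, the equations of player $l$ say that $\sum_ac_{lka}\pi_a$ does not depend on $k$, where
$$c_{lka}=\frac{\sum_{b:\,b_l=k}X^{(l)}_{ab}q_b}{\sum_{b:\,b_l=k}q_b}.$$
The $c_{lka}$ are nonzero linear forms in pairwise disjoint sets of payoff entries. So for generic $X^{(2)},\dots,X^{(n)}$ we obtain $r-(d_1-1)$ generic linear equations in $\pi$. They define a generic linear subspace $\Pi_q\subseteq\mathbb P^{d_1-1}$ of dimension
$$2(d_1-1)-r=D-r\ge0.$$
Being generic, $\Pi_q$ meets the open set where all $\pi_a$ and their sum are nonzero.

This holds simultaneously for the finitely many points $q$. Hence $V_{X,G}$ is the disjoint union of the $\deg M'$ linear spaces $\Pi_q\times\{q\}$.

Finally, $M'$ contains the rank one tensors, so it spans its ambient space. It therefore has degree one exactly when it is that whole space. By (G4), this means that $G-1$ is complete. ∎
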